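\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}

\title{Unit Disks in Normed Planes and the Implicit Graph Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a geometric counterexample to the Implicit Graph Conjecture.
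There is a norm on the plane, arbitrarily close to the Euclidean one, whose unit disk graphs number only $2^{O(n\log n)}$ on $n$ vertices, and yet require adjacency labels of $\tilde\Omega(n^{1/4})$ bits.
Its unit circle has positive curvature and any prescribed finite order of smoothness.
We also show that $\tilde O(n^{1/3})$ bits suffice in every normed plane, and that this is optimal when the number of graphs is not restricted.

In dimension three, unit ball graphs are as hard to label as arbitrary hereditary factorial classes.
Every such class reduces to the factorial class of unit ball graphs of some nearly Euclidean norm.
In particular, for every $\delta>0$, one of these norms requires labels of $\Omega(n^{1/2-\delta})$ bits.
The lower bounds rest on a way of recording an entire graph class on the boundary of one convex body, so that $m$ translates of the body can read at most $2m$ vertices of the record.
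\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{adjacency labeling scheme} for a graph class gives a binary string to each vertex of each of its graphs, so that one fixed \emph{decoder} can tell from two strings whether their owners are adjacent.
A class with $O(\log n)$-bit labels is \emph{factorial}: it has $2^{O(n\log n)}$ graphs on $n$ vertices.
The Implicit Graph Conjecture (IGC)~\cite{KNR,Spinrad} asserted the converse for hereditary classes.
Hatami and Hatami~\cite{HH} disproved it: for every $\delta>0$, some hereditary factorial class requires labels of $\Omega(n^{1/2-\delta})$ bits.

Their classes are generated by sparse random graphs, and say little about the best known test cases of the conjecture, which are geometric.
Bonnet, Duron, Sylvester, and Zamaraev~\cite{BDSZ} single out the intersection graphs of unit disks, disks, and segments.
These classes are factorial, but writing down coordinates may take exponentially many bits~\cite{MM}.
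It is therefore suggested in~\cite{BDSZ} that short labels, if there are any, will have to come from the structure of the graphs.
Structure has indeed helped.
For unit disk graphs, Welzl orders give labels of $O(\sqrt n\log n)$ bits~\cite{Alon}, and Cardinal and Sharir~\cite{CS} obtain $O(n^{1/3+\delta})$ bits from partitions of the plane.
They also show that $O(\log n)$ bits suffice when adjacency is defined by linear inequalities, as it is for the translates of a fixed polygon.
To our knowledge, no polynomial lower bound has been proved for a factorial class of intersection graphs of convex sets in the plane.

One may thus hope that the geometry of the plane, added to factorial growth, restores the conjecture or at least yields labels of size $n^{o(1)}$.
The simplest setting for this question is that of the translates of one convex body.
By a \emph{body} we mean a compact convex set $K=-K\subseteq\R^d$ with nonempty interior, that is, the unit ball of a norm.
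Let $\U(K)$ be the class of graphs whose vertices $v$ can be mapped to points $p_v\in\R^d$ so that distinct $u,v$ are adjacent exactly when $p_u-p_v\in K$.
This hereditary class consists of the intersection graphs of translates of $K$; see~\cite{AAKR} for how it depends on $K$.

\medskip
\textbf{Our contribution.}
We show that the hope fails, by a polynomial margin, for a body that is almost a disk.
Let $\mathbb B$ be the Euclidean unit ball.
Say that $K$ is \emph{$(r,\varepsilon)$-round} if its boundary is of class $C^r$, has positive principal curvatures, and $(1-\varepsilon)\mathbb B\subseteq K\subseteq(1+\varepsilon)\mathbb B$.

\begin{theorem}\label{thm:plane}
For every integer $r\geq2$ and every $\varepsilon\in(0,1)$, there is an $(r,\varepsilon)$-round body $K\subseteq\R^2$ such that $\U(K)$ is factorial, and every adjacency labeling scheme for $\U(K)$ has size $\Omega(n^{1/4}/\log^{10}n)$.
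\end{theorem}

The bound holds for all large $n$, with no computability assumption on the decoder.
The translates of $K$ are fat pseudo-disks, they have the cuttings and Welzl orders that disks have, and they obey the same counting bound.
So no argument using only these properties can bring the labels of Euclidean unit disk graphs below $n^{1/4-o(1)}$ bits.

Geometry does have an effect, as the exponent $1/2$ of~\cite{HH} cannot be reached in the plane.

\begin{proposition}\label{prop:upper}
For every body $K\subseteq\R^2$, the class $\U(K)$ has an $O(n^{1/3}\log^2n)$-bit adjacency labeling scheme.
For some body $K\subseteq\R^2$, it has $2^{\Omega(n^{4/3})}$ graphs on $n$ vertices, and so requires $\Omega(n^{1/3})$ bits.
\end{proposition}

One more dimension removes this effect.
The \emph{bipartite double} of a graph $G$ has vertices $a_v,b_v$ for $v\in V(G)$, and the edges $a_ub_v$ and $a_vb_u$ for $uv\in E(G)$.

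\begin{theorem}\label{thm:space}
Let $\X$ be any hereditary factorial class, $r\geq2$ an integer, and $\varepsilon\in(0,1)$.
There is an $(r,\varepsilon)$-round body $K\subseteq\R^3$ such that $\U(K)$ is factorial and contains the complement of the bipartite double of every graph of $\X$.
In particular, for every $\delta>0$, there is such a body for which $\U(K)$ is factorial and requires labels of size $\Omega(n^{1/2-\delta})$.
\end{theorem}

Both theorems come from one construction.
We realize the edges of a bipartite graph as unit distances in pairwise distinct directions, and make a tiny dent in the unit ball in each of these directions.
Doing this for infinitely many graphs is not hard.
The difficulty is that $\U(K)$ also contains the graphs of all other point sets, which may combine dents in unintended ways.
We control them by making the positions of the vertices linearly independent over $\Q$, and by placing different graphs at widely separated scales.

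In the plane, the graphs that we can record are subgraphs of point--line incidence graphs, so the random graphs of~\cite{HH} are not available.
We replace them with a random subconfiguration of a grid, which has about $n^{5/4}$ incidences while all its subsets of size up to about $n^{1/4}$ are sparse.
For this we transfer the Szemer\'edi--Trotter bound to random subsets.

Several ingredients are borrowed.
The sampling argument of Lemma~\ref{lem:family} is that of Hatami and Hatami~\cite{HH}.
Parabolic norms with many unit distances are due to Valtr~\cite{Valtr}, and B\'ilka et al.~\cite{Bilka} turned incidences into distinct points of a parabola.
Rational dependencies between unit vectors are central to the work of Alon, Buci\'c, and Sauermann~\cite{ABS} on typical norms.
Fox, Pach, and Suk~\cite{FPS} perturbed incidences independently to obtain $2^{\Omega(n^{4/3})}$ pseudo-segment graphs.
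The upper bound in Proposition~\ref{prop:upper} adapts standard range searching tools~\cite{CW,Mat92}.

Our results do not settle the Euclidean case.
The body of Theorem~\ref{thm:plane} is semialgebraic only away from two antipodal boundary points, and its dents are found by a probabilistic argument.
We leave open whether a semialgebraic body can require polynomial labels, and where in $[1/4,1/3]$ the worst exponent of a factorial class $\U(K)$ in the plane lies.

\medskip
\textbf{Organization.}
Section~\ref{sec:prelim} collects notation and the results that we quote.
Section~\ref{sec:contact} defines contact representations, and builds them in dimensions two and three.
Section~\ref{sec:dent} turns them into bodies and proves Theorem~\ref{thm:space}.
Theorem~\ref{thm:plane} is proved in Section~\ref{sec:hard}, and Proposition~\ref{prop:upper} in Section~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

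We write $[n]=\{1,\ldots,n\}$, use $\log$ and $\ln$ for the binary and natural logarithms, and $|x|$ for the Euclidean norm.
A bipartite graph $H=(A,B,E)$ comes with its two sides, which its subgraphs inherit.
For disjoint vertex sets $X,Y$, the number of edges between them is $e(X,Y)$.
A class is \emph{hereditary} if it is closed under isomorphism and induced subgraphs.
It is \emph{factorial} if, for some constant $c$ and all $n\geq 1$, it has at most $(2n)^{cn}$ members with vertex set $[n]$.

An \emph{$\ell$-bit decoder} is any function $\{0,1\}^\ell\times\{0,1\}^\ell\to\{0,1\}$.
It \emph{represents} a graph if the vertices can be given $\ell$-bit labels such that, on the labels of two distinct vertices, it returns 1 exactly when they are adjacent.
A labeling scheme of size $\ell(n)$ for a class provides, for each $n$, an $\ell(n)$-bit decoder representing all its $n$-vertex graphs.
Allowing shorter labels as well would change the size by at most one.

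Besides the Chernoff bounds, we use three classical theorems.
The \emph{sign pattern} of a list of real polynomials at a point is the list of their signs, in $\{-,0,+\}$, at that point.

\begin{theorem}[Warren, Pollack--Roy; see {\cite[Section 6.2]{Mat02}}]\label{thm:signs}
A list of $M\geq1$ real polynomials of degree at most $\Delta\geq1$ in $t\geq2$ variables has at most $(50\Delta M)^t$ sign patterns.
\end{theorem}

\begin{theorem}[Szemer\'edi--Trotter~\cite{ST}]\label{thm:st}
There are $O(m^{4/3})$ incidences between at most $m$ points and at most $m$ lines in $\R^2$.
\end{theorem}

A set \emph{alternates} at two consecutive elements of an ordering if it contains exactly one of them.

\begin{theorem}[Chazelle--Welzl~\cite{CW}]\label{thm:welzl}
Consider a family of subsets of a set of size $N\geq2$ such that, for every $m\geq 1$, any $m$ members divide the elements into $O(m^2)$ classes according to membership.
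Then the elements can be ordered so that every member alternates $O(\sqrt N\log N)$ times.
\end{theorem}

\section{Contact representations}\label{sec:contact}

A \emph{contact representation in dimension $d$} of a bipartite graph $H=(A,B,E)$ assigns a vector $\xi_v\in\R^{d-1}$ and a number $h_v\in\R$ to each vertex $v$, so that
\begin{enumerate}[(C1)]
\item $\langle\xi_a,\xi_b\rangle=h_a+h_b$ for every edge $ab$, and
\item the vectors $\xi_v$, for $v\in A\cup B$, are linearly independent over $\Q$.
\end{enumerate}
Nothing is required of the non-edges, so a representation of $H$ also represents its subgraphs.
Given a representation, let $H^*$ be the graph on $A\cup B$ in which $A$ and $B$ are cliques, and $a\in A$, $b\in B$ are adjacent if and only if
\[
\langle\xi_a,\xi_b\rangle\geq h_a+h_b\qquad\text{and}\qquad ab\notin E.
\]
This is the graph that we will realize with translates.

\begin{observation}\label{obs:three}
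Every bipartite graph $H$ has a contact representation in dimension $3$ for which $H^*$ is the complement of $H$.
\end{observation}
\begin{proof}
Take reals $t_v$ that are linearly independent over $\Q$.
Set $\xi_a=(t_a,0)$ for $a\in A$, $\xi_b=(0,t_b)$ for $b\in B$, and $h_v=0$ for all $v$.
\end{proof}

In dimension 2, (C1) is the equation of a point--line incidence.
Grids are far from satisfying (C2), but a generic projective transformation repairs this.

\begin{lemma}\label{lem:two}
The incidence graph of a finite set of rational points and a finite set of rational lines has a contact representation in dimension $2$.
\end{lemma}
\begin{proof}
Use homogeneous coordinates.
The points are pairwise non-proportional nonzero vectors $P_a\in\Q^3$, the lines are pairwise non-proportional nonzero vectors $Q_b\in\Q^3$, and incidence means $\langle P_a,Q_b\rangle=0$.
Let $M$ be a real $3\times3$ matrix whose entries are algebraically independent over $\Q$, and let $M'$ be the transpose of its inverse.
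The entries of $M'$ generate the same field, so they too are algebraically independent.
Denoting rows by subscripts, set
\[
\xi_a=\frac{\langle M_1,P_a\rangle}{\langle M_3,P_a\rangle},\quad
h_a=-\frac{\langle M_2,P_a\rangle}{\langle M_3,P_a\rangle},\quad
\xi_b=\frac{\langle M'_1,Q_b\rangle}{\langle M'_2,Q_b\rangle},\quad
h_b=-\frac{\langle M'_3,Q_b\rangle}{\langle M'_2,Q_b\rangle}.
\]
No denominator is zero.
An incident pair satisfies $\langle MP_a,M'Q_b\rangle=0$, and dividing this by $\langle M_3,P_a\rangle\langle M'_2,Q_b\rangle$ gives (C1).

Suppose that $\sum_a\lambda_a\xi_a+\sum_b\lambda_b\xi_b=0$ with rational coefficients.
By algebraic independence, this is an identity between rational functions of $M$.
Multiplying $M_1$ by $t$ multiplies the first sum by $t$ and the second by $1/t$.
Hence both sums vanish identically.
The function $\xi_a$ has a pole along the hyperplane $\langle M_3,P_a\rangle=0$, and these hyperplanes are pairwise distinct.
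Thus every $\lambda_a$ is zero.
Taking the entries of $M'$ as variables shows in the same way that every $\lambda_b$ is zero.
\end{proof}

\section{Denting the unit ball}\label{sec:dent}

This section is devoted to the following statement.

\begin{theorem}\label{thm:transfer}
Let $d,r\geq2$ be integers and $\varepsilon\in(0,1)$.
Let $H_1,H_2,\ldots$ be bipartite graphs with at least one vertex, each given with a contact representation in dimension $d$.
There is an $(r,\varepsilon)$-round body $K\subseteq\R^d$ such that
\begin{enumerate}[(i)]
\item $H_i^*\in\U(K)$ for every $i$, and
\item if all the $H_i$ belong to one hereditary factorial class, then $\U(K)$ is factorial.
\end{enumerate}
\end{theorem}

We write $H_i=(A_i,B_i,E_i)$ and $n_i=|A_i|+|B_i|$, and take these graphs vertex-disjoint.
The vertices and edges of $H_i$ have \emph{level} $i$.
A point of $\R^d$ is written $(x,z)$, where $x\in\R^{d-1}$ is its \emph{horizontal part}.

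\subsection{Construction of $K$}

We first make the ball parabolic near its poles.
Let $g(x)=\sqrt{1-|x|^2}$.
Fix a piecewise polynomial $C^r$ function $\chi\colon[0,\infty)\to[0,1]$, with finitely many pieces, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$.
For a sufficiently small $\eta>0$, depending only on $d,r,\varepsilon$, set
\[
f_0(x)=g(x)+\chi(|x|/\eta)\Bigl(1-\tfrac12|x|^2-g(x)\Bigr),
\qquad K_0=\{(x,z):|x|\leq1,\ |z|\leq f_0(x)\}.
\]
The set $K_0$ is semialgebraic, and $f_0(x)=1-\frac12|x|^2$ for $|x|\leq\eta$.
The function $1-\frac12|x|^2-g(x)$ vanishes to order four at the origin.
Therefore $f_0-g$ and its derivatives of order at most two are $O(\eta^2)$.

Next we place the graphs, one level at a time.
Let $\rho_0=\eta$.
Given $\rho_{i-1}$, define for $a\in A_i$ and $b\in B_i$
\[
q_a=\Bigl(\delta_i\xi_a,\ \delta_i^2\bigl(\tfrac12|\xi_a|^2-h_a\bigr)\Bigr),\qquad
q_b=\Bigl(\delta_i\xi_b,\ 1-\delta_i^2\bigl(\tfrac12|\xi_b|^2-h_b\bigr)\Bigr).
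\]
Here $\delta_i>0$ is so small that each $q_a$ is within distance $\rho_{i-1}/(4n_i)$ of $(0,0)$, and each $q_b$ is within that distance of $(0,1)$.
Writing $q_v=(x_v,z_v)$, we have
\begin{equation}\label{eq:gap}
\Bigl(1-\tfrac12|x_b-x_a|^2\Bigr)-(z_b-z_a)=\delta_i^2\bigl(\langle\xi_a,\xi_b\rangle-h_a-h_b\bigr).
\end{equation}
Let $\gamma_i$ be the minimum of $|\sum_{v\in V(H_i)}\lambda_vx_v|$ over all choices of integers $\lambda_v\in[-n_i,n_i]$, not all zero.
By (C2), $\gamma_i>0$.
Set $\rho_i=\gamma_i/(4n_i)$.
Since $\gamma_i\leq|x_v|$ for every vertex $v$ of level $i$, we get $\rho_i\leq\rho_{i-1}/(16n_i)$.

For an edge $e=ab$ of level $i$, with $a\in A_i$, let $c_e=x_b-x_a$, and let $D_e\subseteq\R^{d-1}$ be the open ball of center $c_e$ and radius $\rho_i$.
Every pair $(a,b)\in A_i\times B_i$ satisfies $4\rho_i\leq\gamma_i\leq|x_b-x_a|\leq\rho_{i-1}/(2n_i)$.
Hence
\begin{equation}\label{eq:annulus}
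\rho_i<|x|<\rho_{i-1}/n_i\qquad\text{whenever } |x-(x_b-x_a)|<\rho_i.
\end{equation}

\begin{observation}\label{obs:disjoint}
The balls $D_e$ are pairwise disjoint and contained in $\{x:0<|x|<\eta\}$.
For $(a,b)\in A_i\times B_i$ and an edge $e$ of any level, $x_b-x_a\in D_e$ if and only if $e=ab$.
\end{observation}
\begin{proof}
The annuli in~\eqref{eq:annulus} are disjoint for different levels, and lie in the stated set.
Within level $i$, the vectors $x_b-x_a$ of two different pairs are at distance at least $\gamma_i\geq4\rho_i$.
\end{proof}

The \emph{dent} of an edge $e$ of level $i$ is the function
\[
\beta_e(x)=\rho_i^{-r}\bigl(\rho_i^2-|x-c_e|^2\bigr)^{r+1}\quad\text{for }x\in D_e,
\qquad\beta_e(x)=0\quad\text{otherwise}.
\]
Finally, let
\[
f=f_0-\sum_e\beta_e,\qquad K=\{(x,z):|x|\leq1,\ -f(-x)\leq z\leq f(x)\}.
\]

\subsection{Correctness}

\begin{lemma}\label{lem:realize}
The set $K$ is an $(r,\varepsilon)$-round body, and $H_i^*\in\U(K)$ for every $i$.
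\end{lemma}
\begin{proof}
We have $\beta_e(x)=\rho_i^{r+2}\varphi((x-c_e)/\rho_i)$ for the fixed $C^r$ function $\varphi(y)=\max(0,1-|y|^2)^{r+1}$.
So $\beta_e$ and its derivatives of order at most $r$ are $O(\rho_i^2)$.
Each level has finitely many dents, the balls $D_e$ are disjoint, and $\rho_i$ decreases geometrically.
Thus $\sum_e\beta_e$ converges in the $C^r$ norm, and this norm is $O(\eta^2)$.
It follows that $f-g$ is a $C^r$ function supported in $\{|x|\leq2\eta\}$, of $C^2$ norm $O(\eta^2)$.
All eigenvalues of the Hessian of $g$ are at most $-1$, so the Hessian of $f$ is negative definite when $\eta$ is small.
As $K=-K$, and $K$ agrees with $\mathbb B$ where $|x|\geq2\eta$, it is an $(r,\varepsilon)$-round body for small $\eta$.

Map each vertex $v$ of $H_i$ to $q_v$.
Two vertices of the same side are at distance at most $\eta$, hence adjacent.
For $a\in A_i$ and $b\in B_i$ we have $z_b-z_a>0$, so $q_b-q_a\in K$ if and only if $z_b-z_a\leq f(x_b-x_a)$.
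If $ab\notin E_i$, all dents vanish at $x_b-x_a$ by Observation~\ref{obs:disjoint}.
By~\eqref{eq:gap} the condition then reads $\langle\xi_a,\xi_b\rangle\geq h_a+h_b$.
If $e=ab\in E_i$, then (C1) and~\eqref{eq:gap} give $z_b-z_a=f_0(c_e)>f(c_e)$, so $a$ and $b$ are non-adjacent.
The graph obtained is $H_i^*$.
\end{proof}

Now consider arbitrary points $p_1,\ldots,p_m\in\R^d$, with horizontal parts $y_1,\ldots,y_m$.
Call an edge $e$ \emph{active} if $y_u-y_v\in D_e$ for some $u,v\in[m]$.
Let $S_i$ be the set of endpoints of the active edges of level $i$.

\begin{lemma}\label{lem:forest}
We have $\sum_i|S_i|\leq2m$.
\end{lemma}
\begin{proof}
Let $F_i$ be the edge set of a spanning forest of the graph formed by the active edges of level $i$.
That graph has no isolated vertex, so $|S_i|\leq2|F_i|$.
Also $|F_i|\leq n_i$.
For each $e\in\bigcup_iF_i$, choose $u_e,v_e$ with $y_{u_e}-y_{v_e}\in D_e$.
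They are distinct because $0\notin D_e$.
We show that the multigraph on $[m]$ with one edge $u_ev_e$ for each such $e$ is a forest.
This gives $\sum_i|F_i|\leq m$, as required.

Suppose that it has a cycle, possibly of length two.
Summing along the cycle, we find a nonempty finite set $C\subseteq\bigcup_iF_i$ and signs $\sigma_e\in\{-1,1\}$ with
\begin{equation}\label{eq:cycle}
\sum_{e\in C}\sigma_e(y_{u_e}-y_{v_e})=0.
\end{equation}
Let $i$ be the least level occurring in $C$.
The vector $\sum_{e\in C\cap F_i}\sigma_ec_e$ is a combination of the vectors $x_v$ of level $i$ with integer coefficients in $[-n_i,n_i]$.
A leaf of the forest $C\cap F_i$ has coefficient $\pm1$, so this vector has norm at least $\gamma_i$.
Replacing each $c_e$ by $y_{u_e}-y_{v_e}$ changes it by at most $n_i\rho_i=\gamma_i/4$.
By~\eqref{eq:annulus}, the terms of~\eqref{eq:cycle} of level greater than $i$ have total norm at most
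\[
\sum_{j>i}n_j\cdot\frac{\rho_{j-1}}{n_j}\leq2\rho_i\leq\frac{\gamma_i}2.
\]
The left side of~\eqref{eq:cycle} therefore has norm at least $\gamma_i/4$, a contradiction.
\end{proof}

There are infinitely many possibilities for the active edges.
We avoid naming them by treating their positions as real variables.

\begin{lemma}\label{lem:count}
If all the $H_i$ belong to one hereditary factorial class, then $\U(K)$ is factorial.
\end{lemma}
\begin{proof}
For an edge $e$, let $W_e=\{(x,z):x\in D_e,\ z>1-\frac12|x|^2-\beta_e(x)\}$.
Then
\[
K=K_0\setminus\bigcup_e\bigl(W_e\cup(-W_e)\bigr).
\]
If $e=ab$ has level $i$, then $(x,z)\in W_e$ exactly when both of
\begin{equation}\label{eq:polys}
\rho_i^2-|x-x_b+x_a|^2
\quad\text{and}\quad
\rho_i^r\Bigl(z-1+\tfrac12|x|^2\Bigr)+\bigl(\rho_i^2-|x-x_b+x_a|^2\bigr)^{r+1}
\end{equation}
are positive.
These are polynomials of degree at most $2r+2$ in $x,z,x_a,x_b,\rho_i$.

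Let $G\in\U(K)$ have vertex set $[m]$, and fix points $p_1,\ldots,p_m$ realizing it.
Its \emph{template} is the disjoint union $J$ of the bipartite graphs $H_i[S_i]$, with the vertices renamed $1,\ldots,s$ in any order.
By Lemma~\ref{lem:forest}, $s\leq2m$.
A template is specified by $s$, a partition of $[s]$, and a member of the hereditary factorial class on each part.
So there are at most $(2m+1)(2m)^{2m}(4m)^{2cm}=2^{O(m\log m)}$ templates, where $c$ is the constant of that class.

Fix a template $J$.
Introduce variables for the coordinates of $p_1,\ldots,p_m$, and for each vertex of $J$, variables for its horizontal position and for the radius of its level.
This makes at most $3dm$ variables.
For each ordered pair of distinct $u,v\in[m]$, evaluate at $p_u-p_v$ the polynomials of a fixed quantifier-free description of $K_0$, and the two polynomials~\eqref{eq:polys} for every edge $ab$ of $J$, using the radius variable of $a$.
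We obtain a list of $O(m^4)$ polynomials of bounded degree, which depends only on $J$ and $m$.

Suppose that $G$ has template $J$, and give the variables their actual values.
Every edge of $J$ corresponds to a dent of $K$, and every active edge appears in $J$.
Hence the sign pattern of the list determines which differences $p_u-p_v$ lie in $K$, and so determines $G$.
By Theorem~\ref{thm:signs}, each template accounts for $2^{O(m\log m)}$ graphs.
\end{proof}

Lemmas~\ref{lem:realize} and~\ref{lem:count} prove Theorem~\ref{thm:transfer}.

\begin{proof}[Proof of Theorem~\ref{thm:space}]
The induced subgraphs of bipartite doubles of graphs of $\X$ form a hereditary class.
A member on $[s]$ is specified by its sides, the pairs of vertices that are copies of one vertex, and a graph of $\X$ on at most $s$ vertices.
This class is thus factorial.
Enumerate the bipartite doubles, represent them by Observation~\ref{obs:three}, and apply Theorem~\ref{thm:transfer}.

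A scheme of size $\ell(n)$ for $\U(K)$ gives one of size $2\ell(2n)$ for $\X$, in which $v$ stores the labels of $a_v$ and $b_v$.
For the last assertion, let $\X$ be a hereditary factorial class requiring $\Omega(n^{1/2-\delta})$ bits, which exists by the main theorem of~\cite{HH}.
\end{proof}

\section{A factorial class in the plane with long labels}\label{sec:hard}

It remains to find a hereditary factorial class of subgraphs of incidence graphs that is hard to label.
In this section $k$ is a sufficiently large integer, and implicit constants are absolute.

\subsection{Locally sparse incidence graphs}

Let $I_k$ be the incidence graph of the points $[k^3]\times[2k^6]$ and the lines $y=\alpha x+\alpha'$ with $\alpha\in[k^3]$ and $\alpha'\in[k^6]$.
This is Elekes's extremal example for Theorem~\ref{thm:st}; see~\cite[Section~4.2]{Mat02}.
It has $N=3k^9$ vertices, and each of its $k^9$ lines contains $k^3$ of its points.

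\begin{lemma}\label{lem:host}
There is a constant $C_0$ such that $I_k$ has an induced subgraph $\Gamma_k$ with at most $4k^8$ vertices and at least $k^{10}/4$ edges, in which
\begin{enumerate}[(i)]
\item every set of $s\leq k^{1/4}$ vertices spans at most $C_0s$ edges, and
\item every set of $s\leq k^2$ vertices spans at most $s\log^5k$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Put each vertex in a set $Z$ independently with probability $1/k$, and let $\Gamma_k=I_k[Z]$.
We show that each requirement holds with probability $1-o(1)$.
By the Chernoff bounds, with this probability $|Z|\leq4k^8$, at least $k^8/2$ lines are in $Z$, and every line has at least $k^2/2$ points in $Z$.
This settles the numbers of vertices and edges.

\medskip\noindent
$(i)$ A set violating (i) has a nonempty subset $S$ inducing minimum degree greater than $C_0$.
We count such sets $S$ of size $s$ in $I_k$.
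Select each vertex of $S$ with probability $1/40$, and then add the vertices of $S$ with fewer than two selected neighbors.
If $C_0$ is a large enough constant, the resulting set has expected size at most $s/20$.
So there is $F\subseteq S$ with $|F|\leq s/20$ such that every vertex of $S\setminus F$ has two neighbors in $F$.
Two vertices of $I_k$ have at most one common neighbor, so $F$ leaves at most $s^2$ candidates for the vertices of $S\setminus F$.
There are thus at most $(N+1)^{s/20}s^{2s}$ sets $S$.
For $s\leq k^{1/4}$, the expected number of them inside $Z$ is at most
\[
\bigl((N+1)^{1/20}s^2/k\bigr)^s\leq\bigl(2k^{-1/20}\bigr)^s.
\]
The sum of these bounds over $s\geq1$ is $o(1)$.

\medskip\noindent
$(ii)$ For a nonempty $F\subseteq V(I_k)$ and $\tau\in[N]$, let $R(F,\tau)$ be the set of vertices of $I_k$ with at least $\tau$ neighbors in $F$.
A binomial variable $T$ of mean $\mu$ satisfies $\mathbb E[\exp T]\leq\exp(2\mu)$, hence $\Pr[T\geq2\mu+t]\leq\exp(-t)$.
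Therefore, except with probability $\sum_{j\geq1}N^{j+1}N^{-3j}=o(1)$,
\begin{equation}\label{eq:rich}
|R(F,\tau)\cap Z|\leq\frac{2|R(F,\tau)|}k+3|F|\ln N\qquad\text{for all $F$ and $\tau$.}
\end{equation}
We deduce (ii) from~\eqref{eq:rich}.
The idea is to enlarge a dense subgraph of $\Gamma_k$, one side at a time, into a subgraph of $I_k$ that is too dense.

\begin{claim}\label{clm:enlarge}
There is a constant $C_1$ with the following property.
Let $X\subseteq Z$ and $\emptyset\neq Y\subseteq V(I_k)$ lie on opposite sides, with $e(X,Y)\geq C_1|Y|\log^3k$.
Then some $X^+\subseteq V(I_k)$ on the side of $X$ satisfies
\[
|X^+|\leq k|X|\qquad\text{and}\qquad e(X^+,Y)\geq\frac{k\cdot e(X,Y)}{C_1\log k}.
\]
\end{claim}
\begin{poc}
Group the vertices of $X$ dyadically by their number of neighbors in $Y$.
We get an integer $D\geq1$ and a nonempty set $X_0\subseteq X$ of vertices having at least $D$ neighbors in $Y$, with
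\begin{equation}\label{eq:dyadic}
D|X_0|\geq\frac{e(X,Y)}{2(1+\log N)}.
\end{equation}
We find $F\subseteq Y$ and $\tau\in[N]$ such that $|F|\leq200|Y|\ln N/D$, the set $R=R(F,\tau)$ contains $X_0$, and every vertex of $R$ has at least $D/4$ neighbors in $Y$.
If $D\leq100\ln N$, take $F=Y$ and $\tau=D$.
Otherwise let $\tau=\lceil50\ln N\rceil$, and put each vertex of $Y$ in $F$ with probability $100\ln N/D$.
By the Chernoff bounds, a vertex with at least $D$ neighbors in $Y$ misses $R$ with probability at most $N^{-8}$, and a vertex with fewer than $D/4$ belongs to $R$ with probability at most $N^{-8}$.
By Markov's inequality, the bound on $|F|$ holds with probability at least $1/2$.
So a suitable $F$ exists.

If $C_1$ is large enough, then~\eqref{eq:dyadic} and the hypothesis give $3|F|\ln N\leq600|Y|\ln^2N/D\leq|X_0|/2$.
As $X_0\subseteq R\cap Z$, it follows from~\eqref{eq:rich} that $|R|\geq k|X_0|/4$.
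Let $X^+$ consist of $\lceil k|X_0|/4\rceil$ vertices of $R$.
Then $e(X^+,Y)\geq kD|X_0|/16$, and~\eqref{eq:dyadic} concludes.
\end{poc}

Suppose that $s\leq k^2$ vertices of $Z$ span more than $s\log^5k$ edges.
Let $X$ be the points and $Y$ the lines among them.
Claim~\ref{clm:enlarge} gives a set $X^+$ of at most $ks$ points with
\[
e(X^+,Y)\geq\frac{ks\log^4k}{C_1}\geq C_1|X^+|\log^3k.
\]
Since $Y\subseteq Z$, the claim applies again, with $(Y,X^+)$ in place of $(X,Y)$.
It gives a set $Y^+$ of at most $ks$ lines with $e(X^+,Y^+)\geq k^2s\log^3k/C_1^2$.
But $ks\leq k^3$, so Theorem~\ref{thm:st} yields $e(X^+,Y^+)=O((ks)^{4/3})=O(k^2s)$.
This is a contradiction for large $k$.
\end{proof}

\subsection{Choosing the subgraphs}

Set
\[
L=\lceil\log^5k\rceil,\qquad q=L^{-2},\qquad
\theta=\left\lceil\frac{10\log k}{\log L}\right\rceil,\qquad
\ell_k=\left\lfloor\frac{qk^2}{32}\right\rfloor.
\]
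For large $k$, we have $3\leq\theta\leq L$ and $k^{10}\leq L^\theta\leq k^{11}$.
The standard estimate for sums of binomial coefficients gives, for every $s\geq1$,
\begin{equation}\label{eq:binom}
\sum_{j\leq\theta s}\binom{Ls}{j}\leq\Bigl(\frac{\mathrm eL}{\theta}\Bigr)^{\theta s}\leq L^{\theta s}.
\end{equation}
Call a spanning subgraph of $\Gamma_k$ \emph{good} if it has at least $qk^{10}/8$ edges, and every set of $s$ vertices with $1\leq s\leq k^2$ spans fewer than $\theta s$ of them.

\begin{lemma}\label{lem:family}
There is a family $\F_k$ of at most $4^{\ell_k}+1$ good subgraphs of $\Gamma_k$ such that no $\ell_k$-bit decoder represents all its members.
\end{lemma}
\begin{proof}
Keep each edge of $\Gamma_k$ independently with probability $q$.
By Lemma~\ref{lem:host}(ii) and~\eqref{eq:binom}, a fixed set of $s\leq k^2$ vertices keeps at least $\theta s$ edges with probability at most $(Lq)^{\theta s}\leq k^{-10s}$.
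There are at most $k^{9s}$ such sets.
Together with a Chernoff bound on the number of edges, this shows that the outcome is good with probability $1-o(1)$.

As $q\leq1/4$, each particular good graph has probability at most $q^{qk^{10}/8}\leq2^{-qk^{10}/4}$.
A fixed $\ell_k$-bit decoder represents at most $2^{4k^8\ell_k}\leq2^{qk^{10}/8}$ graphs on $V(\Gamma_k)$.
Conditioned on being good, the outcome is therefore represented by this decoder with probability at most $1/2$.
Draw $4^{\ell_k}+1$ graphs independently from the conditional distribution.
There are $2^{4^{\ell_k}}$ decoders, so with probability at least $1/2$ none of them represents all the graphs drawn.
\end{proof}

\begin{lemma}\label{lem:factorial}
The smallest hereditary class containing every $\F_k$ is factorial.
\end{lemma}
\begin{proof}
We count the bipartite graphs on $[s]$ that are isomorphic to an induced subgraph of a member of some $\F_k$.
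Those arising from $k\geq s^4$ have at most $C_0s$ edges by Lemma~\ref{lem:host}(i), so there are $2^{O(s\log s)}$ of them.

For the others, choose $k<s^4$ and an injection $[s]\to V(\Gamma_k)$, in at most $s^4\cdot s^{36s}$ ways.
If $s\leq k^2$, it remains to choose fewer than $\theta s$ of the at most $Ls$ edges of $\Gamma_k$ spanned by the image.
By~\eqref{eq:binom}, there are at most $k^{11s}\leq s^{44s}$ choices.
If $s>k^2$, it is enough to choose the member of $\F_k$, and $|\F_k|\leq4^{k^2}+1\leq4^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
By Lemma~\ref{lem:two}, $\Gamma_k$ has a contact representation in dimension 2.
Use this same representation for all members of $\F_k$, and apply Theorem~\ref{thm:transfer} to an enumeration of $\bigcup_k\F_k$.
By Lemma~\ref{lem:factorial}, we get an $(r,\varepsilon)$-round body $K\subseteq\R^2$ such that $\U(K)$ is factorial and contains $H^*$ for every $H\in\F_k$.
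Every edge of $\Gamma_k$ satisfies the equation in (C1), so
\begin{equation}\label{eq:recover}
E(H)=E(\Gamma_k)\setminus E(H^*).
\end{equation}

Suppose that $\U(K)$ has a scheme of size $\ell(n)$.
Let $n$ be large and $k=\lfloor(n/4)^{1/8}\rfloor$.
For $H\in\F_k$, add isolated vertices to $H^*$ until it has $n$ vertices.
The resulting graph is still in $\U(K)$.
Give each vertex of $H$ its label in this graph, followed by its name in $\Gamma_k$ on $\lceil\log n\rceil$ bits.
By~\eqref{eq:recover}, one decoder that knows $\Gamma_k$ now represents all members of $\F_k$.
Lemma~\ref{lem:family} gives
\[
\ell(n)+\lceil\log n\rceil>\ell_k=\Omega(k^2/\log^{10}k)=\Omega(n^{1/4}/\log^{10}n).\qedhere
\]
\end{proof}

\section{Labels in arbitrary normed planes}\label{sec:upper}

Let $K\subseteq\R^2$ be a body, and let $p_1,\ldots,p_n$ realize a graph of $\U(K)$.
Replacing $K$ by a slightly larger body, we may assume that it is strictly convex and that no difference $p_u-p_v$ lies on its boundary.
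We call the sets $p_v+K$ \emph{disks}, and their boundaries \emph{circles}.
Two distinct circles meet in at most two points~\cite[Section~3]{MSW}, so any $m$ disks divide the points into $O(m^2)$ classes.
Since $p_u\in p_v+K$ if and only if $p_v\in p_u+K$, the disks also have $O(m^2)$ distinct traces on any $m$ points.
A disk \emph{splits} a set of points if it contains some but not all of them.
The next lemma follows Matou\v sek's partition argument~\cite{Mat92}.

\begin{lemma}\label{lem:partition}
Let $s=\lceil n^{1/3}\rceil$.
The points can be partitioned into $O(n^{2/3})$ groups of size at most $s$ so that every disk splits $O(n^{1/3}\log n)$ groups.
\end{lemma}
\begin{proof}
Given $t\geq1$ circles, draw vertical segments up and down from their intersection points and their leftmost and rightmost points, stopping at the next of these circles, if any.
This divides the complement of the circles into $O(t^2)$ connected \emph{cells}, where the open vertical segments and rays also count as cells.
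A cell is determined by a bounded number of circles and a bounded number of further choices.
So there are $n^{O(1)}$ possible cells over all sets of circles.

Suppose that the $n$ circles have weights, and draw $t$ of them independently in proportion to these weights.
By a union bound, for a suitable constant $C$, some outcome meets every possible cell that is met by more than a fraction $C\log n/t$ of the weight.
Each cell of this outcome is then met by at most that fraction.

We form the groups one at a time, starting with all weights equal to 1.
When $m$ points remain and $m/s$ exceeds a suitable constant, take $t=\Theta(\sqrt{m/s})$ such that there are at most $m/s$ cells.
Some cell contains $s$ remaining points, which form the next group.
We double the weight of each circle whose disk splits this group.
Such a circle meets the cell, so the total weight grows by a factor $1+O(\log n/\sqrt{m/s})$.
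As $m/s$ drops by one in each step, the final total weight is at most $n\cdot2^{O(\sqrt{n/s}\,\log n)}$.
Each weight is therefore doubled $O(n^{1/3}\log n)$ times.
The last $O(s)$ points form $O(1)$ more groups.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take the partition of Lemma~\ref{lem:partition}, and a representative point in each group.
By Theorem~\ref{thm:welzl}, the groups can be ordered so that every disk alternates $O(n^{1/3}\log n)$ times along the representatives.
On each group, the disks have $O(s^2)$ distinct traces.
Choose one disk center for each trace, and apply Theorem~\ref{thm:welzl} to these centers and to the disks centered at the points of the group.
This orders the traces so that, for each point of the group, the set of traces containing it alternates $O(s\log n)$ times.

We describe a subset of an ordered set by the positions at which it alternates, together with one bit for the first element.
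The label of $v$ consists of
\begin{itemize}
\item the rank of the group of $p_v$, and the set of traces on this group that contain $p_v$,
\item the set of representatives contained in $p_v+K$, and
\item for each group split by $p_v+K$, the rank of the group and the rank of the trace of $p_v+K$ on it.
\end{itemize}
This takes $O(n^{1/3}\log^2n)$ bits.
To decide whether $p_u\in p_v+K$, the decoder checks whether the group of $p_u$ is listed in the third item of $v$.
If so, it looks up the listed trace in the first item of $u$.
If not, the answer is the same as for the representative of that group, and is found in the second item of $v$.

For the second assertion, represent $I_k$ by Lemma~\ref{lem:two}, and apply Theorem~\ref{thm:transfer}(i) to all spanning subgraphs $H$ of all the graphs $I_k$.
Since $E(H)=E(I_k)\setminus E(H^*)$, this puts $2^{k^{12}}$ distinct graphs on $3k^9$ vertices in $\U(K)$.
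Adding isolated vertices gives $2^{\Omega(n^{4/3})}$ graphs for every large $n$, while an $\ell$-bit decoder represents at most $2^{\ell n}$ graphs on $[n]$.
\end{proof}

\end{document}
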